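\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Gb}{G_{\mathrm b}}
\newcommand{\Gr}{G_{\mathrm r}}

\title[An elementary solution of Erd\H{o}s Problem 550]
{An Elementary Solution of Erd\H{o}s Problem 550 with Additive Term One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained solution of Erd\H{o}s Problem~550, a question
of Erd\H{o}s, Faudree, Rousseau, and Schelp recently answered by Li.  For
fixed $k\ge2$ and $1\le m_1\le\cdots\le m_k$, we show that all large trees
$T$ satisfy
\[
 R\!\left(T,K_{m_1,\ldots,m_k}\right)
 \le (k-1)\bigl(R(T,K_{m_1,m_2})-1\bigr)+1.
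\]
This also lowers the additive term in Li's theorem from $m_1$ to $1$.  The
proof consists of two greedy tree embeddings, an induction on the number of
parts, and a finite averaging argument.  It needs neither regularity nor
compactness, and it does not use the Erd\H{o}s--Simonovits or
Erd\H{o}s--S\'os theorems.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves a slightly stronger form of Li's theorem on Erd\H{o}s
Problem~550~\cite{Li2026} from first principles.

The Ramsey number $R(J,L)$ is the smallest $N$ for which no red--blue
coloring of the edges of $K_N$ avoids both a blue $J$ and a red $L$.  Let $T$
be a tree on $n$ vertices, and let $F=K_{m_1,\ldots,m_k}$ be the complete
multipartite graph whose parts have orders $m_1\le\cdots\le m_k$.

When $F$ is a clique, Chv\'atal's theorem~\cite{Chvatal1977} gives the exact
value $R(T,K_k)=(k-1)(n-1)+1$.  For general $F$ and $n\ge m_1$, a
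construction of Burr~\cite{Burr1981} shows that
\begin{equation}\label{eq:burr}
 R(T,F)\ge(k-1)(n-1)+m_1.
\end{equation}
In the other direction, Erd\H{o}s, Faudree, Rousseau, and
Schelp~\cite{EFRS1989} established
\begin{equation}\label{eq:question}
 R(T,F)\le(k-1)\bigl(R(T,K_{m_1,m_2})-1\bigr)+m_1
\end{equation}
for large trees when $m_1=1$.  Their question whether it holds for every
$m_1$ became Erd\H{o}s Problem~550~\cite{Bloom550}.  Li~\cite{Li2026} gave an
affirmative answer, together with a formalization in Lean.  Since $m_1\ge1$,
the following theorem contains \eqref{eq:question}.

\begin{theorem}[Erd\H{o}s Problem 550 with additive term one]\label{thm:main}
Let $k\ge2$ and $1\le m_1\le\cdots\le m_k$ be integers.  If $n$ is large
enough in terms of $m_1,\ldots,m_k$, then every tree $T$ on $n$ vertices
satisfies
\[
 R\!\left(T,K_{m_1,\ldots,m_k}\right)
 \le (k-1)\bigl(R(T,K_{m_1,m_2})-1\bigr)+1.
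\]
\end{theorem}

With $q=k-1$ and $r=R(T,K_{m_1,m_2})$, the theorem says that $R(T,F)$ exceeds
the lower bound \eqref{eq:burr} by at most $q(r-n)-(m_1-1)$.

Starting from a coloring with no blue $T$ and no red $F$, the argument runs
as follows:
\[
 \begin{gathered}
 \text{few red copies of }K_{q+1}
 \Longrightarrow q\text{ nearly complete blue reservoirs}\\
 \Longrightarrow \text{profile inequality}
 \Longrightarrow \text{finite rounding}
 \Longrightarrow \text{at most }q(r-1)\text{ vertices}.
 \end{gathered}
\]
The plan of finding reservoirs, bounding the degrees into them, and rounding
is Li's.  We replace both of its long stages.

First, Li reaches the reservoirs through the asymptotic Ramsey bound
of~\cite{EFRS1985}, the regularity lemma, the tree partitions of Hladk\'y and
Piguet~\cite{HladkyPiguet2016}, and Erd\H{o}s--Simonovits stability.  We show
by a greedy embedding that few blue edges leave a reservoir
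(Lemma~\ref{lem:boundary}).  The usual neighborhood induction for
Chv\'atal's theorem then produces the reservoirs directly
(Lemma~\ref{lem:reservoirs}).

Second, Li partitions all but $m_1-1$ vertices into $q$ sets with no red
$K_{m_1,m_2}$.  To do so he passes to a countable limit of obstruction
hypergraphs, rounds there, and transfers the result back.  We round in the
finite graph itself, and no hypergraphs appear
(Theorem~\ref{thm:rounding}).  We also let the $q$ sets overlap and count
vertices with multiplicity, which accounts for the smaller additive term.

Several ingredients have earlier sources.  Lemma~\ref{lem:profile} is a
version of Li's profile lemma, with the same use of a centroid.  In
Theorem~\ref{thm:rounding}, the sampling of one point per reservoir, the home
coordinates, the product bound, and the use of integrality all come from his
exact rounding theorem.  The pigeonhole over rapidly growing scales is a
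standard device, familiar for instance from~\cite{AFKS2000}.
Lemma~\ref{lem:cliques} is a classical consequence of a theorem of
Erd\H{o}s~\cite{Erdos1964}.  Placing a small part of a tree outside a
near-clique and finishing greedily, as in Lemma~\ref{lem:boundary}, is a known
strategy.  Reed and Stein~\cite{ReedStein2026} give much finer arguments of
this kind, which also exploit the parity of levels.

Among related results, trees of bounded degree are treated
in~\cite{EFRS1985,BPS2018,MPY2025}.  Since Li's paper appeared, the
Erd\H{o}s--S\'os conjecture has been proved by GPT-6 Astra;
see~\cite{RiordanScott2026,Wood2026}.  That theorem, or its approximate dense
form~\cite{DPRS2026}, can be substituted for Li's regularity argument.  The
substitution leaves the asymptotic Ramsey bound, the stability theorem, and
the compactness stage in place.  The proof below uses none of these results.

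\section{Notation and a counting input}\label{sec:notation}

Write $[q]=\{1,\ldots,q\}$, and write $|G|$ for the order of a graph $G$.
Copies of graphs need not be induced.  For a vertex $x$ and a vertex set $U$,
which may contain $x$, let $d(x,U)$ be the number of neighbors of $x$ in $U$.
If $U$ is nonempty, put
\[
 \beta(x,U)=\frac{d(x,U)}{|U|}.
\]
The number of edges inside $A$ is $e(A)$, and the number between disjoint
sets $A$ and $B$ is $e(A,B)$.  The blue and red graphs of a coloring are
$\Gb$ and $\Gr$.

To embed a tree \emph{greedily} is to list its vertices so that each one after
the first has exactly one earlier neighbor, its parent, and to send each in
turn to an unused neighbor of the image of its parent.  In this way, a graph
of minimum degree at least $n-1$ contains every $n$-vertex tree.

\begin{lemma}[Few cliques]\label{lem:cliques}
Fix $F=K_{m_1,\ldots,m_k}$.  An $F$-free graph on $M$ vertices has $o(M^k)$
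copies of $K_k$.
\end{lemma}

\begin{proof}
Let $m=\max_i m_i$.  For $0\le j\le k$, take $k$ lists of independent uniform
random vertices, the first $j$ of length $m$ and the others of length $1$.
Let $p_j$ be the probability that every two entries of different lists are
adjacent.  For $j\ge1$, condition on all lists but the $j$th.  If the
conditional probability of this event is $\xi$ when that list has length $1$,
then it is $\xi^m$ when the list has length $m$.  By convexity,
$p_j=\E(\xi^m)\ge(\E\xi)^m=p_{j-1}^m$.  Since the graph is $F$-free, the event
for $j=k$ forces two entries to coincide.  Hence
$p_0^{m^k}\le p_k\le(km)^2/M$, and the number of copies of $K_k$ is
$p_0M^k/k!=o(M^k)$.
\end{proof}

\section{Greedy tree embeddings and reservoirs}\label{sec:trees}

In this section $T$ is a tree on $n$ vertices, $G$ is a $T$-free graph with
vertex set $V$, and $t$ is a positive integer.  A nonempty set $W\subseteq V$
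is a \emph{$t$-reservoir} if
\[
 |W|\le n
 \qquad\text{and}\qquad
 d(w,W)\ge n-t\quad(w\in W).
\]
Thus $|W|>n-t$, and each vertex of $W$ is adjacent to all but at most $t$
vertices of $W$.  A $t$-reservoir is also a $t'$-reservoir for every
$t'\ge t$.

\begin{lemma}[Sparse boundary]\label{lem:boundary}
Every $t$-reservoir $W$ satisfies $e(W,V\setminus W)\le5t|V|$.
\end{lemma}

\begin{proof}
Suppose not.  In the bipartite graph between $W$ and $V\setminus W$,
repeatedly delete vertices of degree less than $5t$.  This leaves nonempty
sets $A\subseteq W$ and $B\subseteq V\setminus W$ such that every vertex of
either set has at least $5t$ neighbors in the other.  In particular
$n\ge|A|\ge5t$, and every vertex of $A$ also has at least $4t$ neighbors in
$A$.

Root $T$, and let $z$ be a deepest vertex with at least $2t$ proper
descendants.  Each child of $z$ forms, with its descendants, a component of
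$T-z$ of order at most $2t$.  Some union $D$ of these components therefore
satisfies $2t\le|D|<4t$.  Since $T$ is bipartite, $D$ contains an independent
set $I$ with $|I|\ge t$.

Send $z$ into $A$, and then embed $D$ greedily with $I$ in $B$ and
$D\setminus I$ in $A$.  No edge is required inside $B$, so each step has at
least $4t$ candidates, while fewer than $4t$ vertices are in use.  Now embed
the rest of the tree $T-D$ greedily in $W$, starting from $z$.  Since $I$ has
been placed outside $W$, fewer than $n-t$ vertices of $W$ are in use before
any step, so an unused neighbor is always available.  Thus $T\subseteq G$, a
contradiction.
\end{proof}

\begin{lemma}[Profile inequality]\label{lem:profile}
Let $W_1,\ldots,W_q$ be disjoint $t$-reservoirs, where $t\le n/4$.  Then every
$x\in V$ satisfies
\[
 \sum_{i=1}^q d(x,W_i)<n+t.
\]
\end{lemma}

\begin{proof}
Let $z$ be a centroid of $T$, so that every component of $T-z$ has order at
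most $n/2$.  Send $z$ to $x$, and extend the embedding one component at a
time, placing each component inside a single set $W_i\setminus\{x\}$.  As $G$
is $T$-free, we reach a component that cannot be added.  Let $s$ be its order,
and let $u_i$ be the number of vertices of $W_i\setminus\{x\}$ used by the
earlier components.  Then $s+\sum_iu_i<n$.

Call $i$ \emph{full} if $u_i+s>n-t$.  At most one index is full, because two
full indices $i,j$ would give $u_i+u_j+s>2(n-t)-s\ge n$.  For a full index,
\[
 d(x,W_i)\le n<u_i+s+t.
\]
For every other index, $d(x,W_i)\le u_i$.  Otherwise we could start the
component at an unused neighbor of $x$ in $W_i$ and finish it greedily there:
at each step the image of the parent has at most $u_i+s-1<n-t$ used neighbors
in $W_i$, even if $x$ is one of them.  Summing over $i$ proves the lemma.
\end{proof}

\section{Finite rounding}\label{sec:rounding}

The next statement concerns an arbitrary graph.  Suppose that the densities
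of each vertex into $W_1,\ldots,W_q$ sum to at most about $1$.  We want large
subsets $U_i\subseteq W_i$ into which these densities are rounded, so that a
typical vertex has small density into all but one of the $U_i$.  We shall
round a bounded set of vertices exactly, by splitting each $W_i$ according to
their neighborhoods, and check that this does little harm to the others.

Given nonempty sets $W_1,\ldots,W_q$, call a tuple $(U_1,\ldots,U_q)$
\emph{$\alpha$-large} if $U_i\subseteq W_i$ and $|U_i|\ge\alpha|W_i|$ for
every $i$.

\begin{theorem}[Finite rounding]\label{thm:rounding}
For all integers $q\ge2$ and $a\ge1$ and every $\eta>0$, there is $\eps>0$
with the following property.  Let $W_1,\ldots,W_q$ be nonempty vertex sets in
a finite graph on $V$, and assume that
\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3em]
\item\label{it:R1}
$\sum_{i=1}^q\beta(x,W_i)\le1+\eps$ for every $x\in V$;
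\item\label{it:R2}
for every $\eps$-large tuple $(U_1,\ldots,U_q)$, fewer than $a$ vertices have
no neighbor in $U_1\cup\cdots\cup U_q$.
\end{enumerate}
Then there is an $\eps$-large tuple $(U_1,\ldots,U_q)$ for which the sets
\[
 X_i=\{x\in V:\beta(x,U_j)\le\eta\text{ for all }j\ne i\}
 \qquad(i\in[q])
\]
satisfy $\sum_{i=1}^q|X_i|\ge|V|$.
\end{theorem}

\begin{proof}
Define
\[
 g(s)=4q(s+1)2^s,\qquad
 s_0=0,\qquad s_{\ell+1}=s_\ell+g(s_\ell),
\]
and put $L=\lceil4\cdot3^qa/\eta\rceil$ and $\eps=1/g(s_L)$.  Note that
$\eps\le1/4$ and $\eps s_L\le1/4$.

We use the following experiment twice.  Given $S\subseteq V$ with $|S|\le s$,
split each $W_i$ into at most $2^s$ cells, two vertices sharing a cell when
they have the same neighbors in $S$.  Independently for each $i$, let $U_i$ be
the cell of a uniform random vertex of $W_i$.  Then
\begin{equation}\label{eq:mean}
 \beta(x,U_i)\in\{0,1\}\quad(x\in S),
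 \qquad
 \E\beta(x,U_i)=\beta(x,W_i)\quad(x\in V).
\end{equation}
A union bound over the small cells gives
\begin{equation}\label{eq:small}
 \Pr\bigl((U_1,\ldots,U_q)\text{ is not $1/g(s)$-large}\bigr)
 \le\frac{q2^s}{g(s)}=\frac1{4(s+1)}.
\end{equation}

\smallskip
\noindent\emph{Choosing the vertices to round.}
For each $x\in V$, choose a \emph{home} $h(x)\in[q]$ maximizing
$\beta(x,W_i)$, and give $x$ the weight
\[
 f(x)=\sum_{i\ne h(x)}\beta(x,W_i).
\]
Write $f(S)=\sum_{x\in S}f(x)$.  List $V$ by nonincreasing weight, and let
$S_\ell$ consist of the first $\min\{s_\ell,|V|\}$ vertices.

By \ref{it:R1}, we have $\beta(x,W_i)\le(1+\eps)/2\le2/3$ for $i\ne h(x)$,
and also $1-\beta(x,W_{h(x)})\ge f(x)-\eps$.  Run the experiment with $S=S_L$
and $s=s_L$.  By \eqref{eq:mean}, a vertex $x\in S_L$ has no neighbor in
$\bigcup_iU_i$ with probability
\[
 \prod_{i=1}^q\bigl(1-\beta(x,W_i)\bigr)\ge3^{1-q}\bigl(f(x)-\eps\bigr).
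\]
By \ref{it:R2} and \eqref{eq:small}, the expected number of such vertices in
$S_L$ is at most $(a-1)+1/4$.  Consequently
$f(S_L)\le3^{q-1}a+\eps s_L\le3^qa$.

One of the $L$ disjoint sets $S_{\ell+1}\setminus S_\ell$, $0\le\ell<L$,
therefore has weight at most $\eta/4$.  Fix such an $\ell$, and put
\[
 s=s_\ell,\qquad S=S_\ell,\qquad Y=S_{\ell+1}\setminus S_\ell.
\]
If a vertex $x$ lies outside $S\cup Y$, then $Y$ consists of $g(s)$ vertices,
each at least as heavy as $x$.  Thus
\begin{equation}\label{eq:gap}
 f(Y)\le\frac\eta4,
 \qquad
 f(x)\le\frac{\eta}{g(s)}\quad(x\notin S\cup Y).
\end{equation}

\smallskip
\noindent\emph{Choosing the cells.}
Run the experiment again with this $S$ and $s$.  Define
\[
 c(x)=\sum_{i=1}^q\beta(x,U_i),\qquad
 Y'=\{x\in Y:x\notin X_{h(x)}\},\qquad
 Z=|Y'|+\sum_{x\in S}c(x).
\]
If $x\in Y'$, then $\sum_{i\ne h(x)}\beta(x,U_i)>\eta$.  By \eqref{eq:mean}
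and Markov's inequality, this has probability at most $f(x)/\eta$.  Hence
\ref{it:R1} and \eqref{eq:gap} give
\[
 \E Z\le\frac14+(1+\eps)|S|\le|S|+\frac12.
\]
As $Z$ is a nonnegative integer, Markov's inequality now yields
\[
 \Pr(Z\le|S|)\ge1-\frac{|S|+1/2}{|S|+1}\ge\frac1{2(s+1)}.
\]
Comparing with \eqref{eq:small}, we may fix an outcome in which $Z\le|S|$ and
$(U_1,\ldots,U_q)$ is $1/g(s)$-large.  This tuple is in particular
$\eps$-large.

\smallskip
\noindent\emph{Counting.}
If $x\notin S\cup Y$ and $i\ne h(x)$, then \eqref{eq:gap} gives
\[
 \beta(x,U_i)\le g(s)\beta(x,W_i)\le g(s)f(x)\le\eta.
\]
So every vertex $x$ outside $S\cup Y'$ belongs to $X_{h(x)}$.  A vertex
$x\in S$ belongs to all $q\ge2$ of the sets $X_i$ if $c(x)=0$, and to at least
one of them if $c(x)=1$.  Since $c(x)$ is an integer, $x$ always belongs to at
least $2-c(x)$ of them.  Therefore
\[
 \sum_{i=1}^q|X_i|
 \ge|V|-|S|-|Y'|+\sum_{x\in S}\bigl(2-c(x)\bigr)
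 =|V|+|S|-Z\ge|V|.\qedhere
\]
\end{proof}

\section{Reservoirs in a coloring with few red cliques}\label{sec:reservoirs}

From now on $n$ tends to infinity through some infinite set of integers, and
all asymptotic notation refers to this sequence.

\begin{lemma}[Existence of reservoirs]\label{lem:reservoirs}
Fix an integer $p\ge1$.  For each $n$, let $T$ be an $n$-vertex tree, and
color the complete graph on a set $V$ of $pn+o(n)$ vertices so that there is
no blue $T$ and there are $o(n^{p+1})$ red copies of $K_{p+1}$.  Then, for
some $t=o(n)$ and all large $n$, the blue graph contains $p$ disjoint
$t$-reservoirs.
\end{lemma}

\begin{proof}
We use induction on $p$.  Choose $\gamma=\gamma(n)>0$ tending to zero so that
there are at most $\gamma^2n^{p+1}$ red copies of $K_{p+1}$.  Let $V'$ be the
set of vertices lying in at most $\gamma n^p$ of them.  Then
$|V\setminus V'|\le(p+1)\gamma n$, so $|V'|=pn+o(n)$.

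If $p=1$, every vertex of $V'$ has red degree at most $\gamma n$.  Any
$\min\{n,|V'|\}$ vertices of $V'$ then form a $t$-reservoir with $t=o(n)$.

Let $p\ge2$.  Since $\Gb[V']$ is $T$-free, some $v\in V'$ has fewer than $n-1$
blue neighbors in $V'$.  We can therefore choose a set of exactly
$|V'|-n=(p-1)n+o(n)$ red neighbors of $v$.  This set spans at most
$\gamma n^p$ red copies of $K_p$, because each of them forms a red $K_{p+1}$
with $v$.  By induction it contains disjoint $t$-reservoirs
$W_1,\ldots,W_{p-1}$ with $t=o(n)$.  By Lemma~\ref{lem:boundary}, applied to
the whole blue graph on $V$, only $o(n^2)$ blue edges leave each $W_i$.

The set $V^*=V\setminus(W_1\cup\cdots\cup W_{p-1})$ has $n+o(n)$ vertices.
Take a red edge in $V^*$ and one vertex from each $W_i$.  These $p+1$ vertices
either form a red $K_{p+1}$ or span a blue edge leaving some $W_i$.  There are
$o(n^{p+1})$ sets of either kind, so
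\[
 e_{\Gr}(V^*)\prod_{i=1}^{p-1}|W_i|=o(n^{p+1}).
\]
Hence $e_{\Gr}(V^*)=o(n^2)$.  The case $p=1$ supplies the last reservoir
inside $V^*$, after we enlarge $t=o(n)$ if necessary.
\end{proof}

\section{The final count}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k=2$ the two sides are equal.  Assume $k\ge3$, and write
\[
 q=k-1,\qquad a=m_1,\qquad H=K_{m_1,m_2},\qquad F=K_{m_1,\ldots,m_k},
 \qquad \eta=\frac1{2|H|}.
\]
Let $\eps$ be given by Theorem~\ref{thm:rounding} for $q,a,\eta$.  If the
theorem fails, then for infinitely many $n$ there are an $n$-vertex tree $T$
and a coloring, with no blue $T$ and no red $F$, of the complete graph on a
set $V$ with
\[
 |V|=q(r-1)+1,\qquad r=R(T,H).
\]
We take $n$ large along this sequence.  Reservoirs and the densities $\beta$
always refer to $\Gb$.

An all-blue $K_{n-1}$ shows that $r\ge n$, so $V$ has a subset of order
$q(n-1)$.  By Lemma~\ref{lem:cliques}, this subset spans $o(n^{q+1})$ red
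copies of $K_{q+1}$.  By Lemma~\ref{lem:reservoirs}, it contains disjoint
$t$-reservoirs $W_1,\ldots,W_q$ with $t=o(n)$.  By Lemma~\ref{lem:boundary},
applied within the same subset, there are $o(n^2)$ blue edges between
different reservoirs.  This has the following consequence.
\begin{enumerate}[label=$(\ast)$,leftmargin=3em]
\item\label{it:star}
If $I\subseteq[q]$ and $C_i\subseteq W_i$ has order at least $\eps n/3$ for
each $i\in I$, then we can choose $m_k$ vertices from each $C_i$ so that all
edges between vertices chosen from different sets are red.
\end{enumerate}
Indeed, for independent uniform choices the expected number of blue edges of
this kind is at most $m_k^2\cdot o(n^2)/(\eps n/3)^2<1$.

We check the hypotheses of Theorem~\ref{thm:rounding} for the blue graph on
$V$.  Lemma~\ref{lem:profile} gives \ref{it:R1}, since
\[
 \sum_{i=1}^q\beta(x,W_i)\le\frac{n+t}{n-t}\le1+\eps
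 \qquad(x\in V).
\]
For \ref{it:R2}, suppose that $(U_1,\ldots,U_q)$ is $\eps$-large and that a
set $A$ of $a$ vertices sends no blue edge to $\bigcup_iU_i$.  Apply
\ref{it:star} to the $q$ sets $U_i\setminus A$.  The chosen vertices together
with $A$ contain a red $F$, a contradiction.

Let $U_1,\ldots,U_q$ and $X_1,\ldots,X_q$ now be the sets provided by
Theorem~\ref{thm:rounding}.  Suppose that some $X_i$ contains a red $H$.  From
each $U_j$ with $j\ne i$, remove the vertices of this copy and all their blue
neighbors.  By the definition of $X_i$, at least
\[
 |U_j|-|H|\eta|U_j|-|H|=\frac{|U_j|}2-|H|\ge\frac{\eps n}3
\]
vertices remain.  Applying \ref{it:star} to these $k-2$ sets extends the red
$H$ to a red $F$, again a contradiction.

Thus each $X_i$ contains neither a red $H$ nor a blue $T$, so $|X_i|\le r-1$.
It follows that
\[
 q(r-1)+1=|V|\le\sum_{i=1}^q|X_i|\le q(r-1),
\]
which is impossible.
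\end{proof}

\section{Concluding remarks}

The proof never estimates $r=R(T,H)$ from above.  The reservoirs are found
among $q(n-1)$ of the vertices, and neither the profile inequality nor the
rounding theorem depends on the order of the host graph.  This is why the
asymptotic bound of~\cite{EFRS1985} is not needed.

The additive term $1$ cannot be lowered in general, since Chv\'atal's theorem
gives equality when every $m_i$ is $1$.  We have made no attempt to obtain a
good threshold for $n$: the constant $1/\eps$ in Theorem~\ref{thm:rounding} is
of tower type.

\section*{Verification and use of artificial intelligence}

This paper was produced by an AI system.  Unlike Li's proof, the argument
given here has not been checked in a proof assistant.

\end{document}
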